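\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Pr}{{\mathrm{pr}}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\ent}{{\rm ent}}
\newcommand{\sign}{{\rm sign}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{E_n}
\newcommand{\nn}[1]{\|#1\|_{2,n}}

\newtheorem{theorem}{Theorem}
\newtheorem{algo}{Algorithm}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]

\title[An elementary proof of uniform post selection inference]{An Elementary Proof of Uniform Post Selection Inference for LAD Regression and Z-problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

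\begin{document}

\begin{abstract}
Belloni, Chernozhukov and Kato proved that an instrumental median regression estimator of one coefficient in a sparse high-dimensional model is asymptotically normal, uniformly over the model. We give a short proof of this theorem, including the rates of all first-stage estimators, from the inequalities of Hoeffding and Bernstein and Lyapunov's central limit theorem. Conditioning on the regressors freezes the estimated instrument, and one finite net then controls both the median regression fit and the score. Some of the original assumptions turn out to be unnecessary. One net also suffices for their Bahadur representation for many Z-estimators, which we prove under the original conditions. Neither proof uses chaining or sample splitting.
\end{abstract}

\maketitle

\section{Introduction}

Let $(y_i,d_i,x_i)$, with $x_i\in\RR^p$, be a random sample from the pair of equations
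\begin{equation}\label{model}
y_i=d_i\alpha_0+x_i^\T\beta_0+\epsilon_i,\qquad d_i=x_i^\T\theta_0+v_i,\qquad E(v_i\mid x_i)=0\qquad(i=1,\dots,n).
\end{equation}
The error $\epsilon_i$ has median zero and density $f_\epsilon$, and it is independent of $(d_i,x_i)$. The target is the scalar $\alpha_0$. The number $p$ of controls can exceed $n$, but $\beta_0$ and $\theta_0$ each have at most $s$ non-zero entries.

Belloni, Chernozhukov and Kato \cite{BCK} estimate $\beta_0$ by $\ell_1$-penalized median regression and $v_i$ by the lasso, with or without refitting. They insert the results into the orthogonal score $\varphi(y_i-d_i\alpha-x_i^\T\beta_0)v_i$, where $\varphi(t)=1/2-1(t\le0)$, and solve for $\alpha$. According to their main theorem, if $s^3\log^3(p\vee n)=o(n)$ and regularity conditions hold, the solution $\check\alpha$ satisfies
\begin{equation}\label{clt}
\sigma_n^{-1}n^{1/2}(\check\alpha-\alpha_0)\to N(0,1),\qquad \sigma_n^2=1/\{4f_\epsilon^2(0)E(v^2)\},
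\end{equation}
in distribution, whether or not the right controls are selected.

In \cite{BCK} this is deduced from a second theorem, on general Z-estimators, which rests on the maximal inequalities of \cite{CCK}. To verify its hypotheses they use entropy bounds for VC-subgraph classes, the theory of penalized quantile regression in \cite{BC}, the lasso theory in \cite{BCCH}, which relies on self-normalized moderate deviations, and a random matrix theorem from \cite{RZ}. Later work on related estimators \cite{BCK19,BCCW,ZKL,JvdG} also draws on empirical process theory. Cross-fitting \cite{DML} avoids entropy conditions, but it changes the estimator.

Our main result is a direct proof of (\ref{clt}) that needs none of these tools. It is built on three observations.

First, the estimated instrument $\hat v$ is a function of the design $(d_i,x_i)_{i=1}^n$, which is independent of the errors. Given the design, $\hat v$ is a fixed vector of weights, so no bound has to be uniform over instruments. Only the mean square error of $\hat v$ matters, because under $s^3\log^3(p\vee n)=o(n)$ it already controls the sixth empirical moment.

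Second, the theorem assumes that the penalized median regression estimator is sparse. Every fitted vector that we meet therefore lies in one union of subspaces of dimension $O(s)$. A net of polynomially small mesh on that union has logarithmic size $O\{s\log(p\vee n)\}$, which is all that the theorem requires. Chaining is thus unnecessary, and the same net handles the penalized fit, the refit and the score.

Third, the net gives a linearization of the score whose error is $o_P(n^{-1/2}+|\alpha-\alpha_0|)$ over the whole search interval. The rate and the limit law of $\check\alpha$ follow from it together.

We also prove the theorem of \cite{BCK} on many Z-estimators, although (\ref{clt}) no longer depends on it. In that setting we condition on an enlarged sample of size $n^2$, and again apply Bernstein's inequality on one net. This replaces the maximal inequalities. The Taylor expansion that completes the argument is the one in \cite{BCK}.

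The individual devices are known, and the contribution is to show that they suffice. Conditioning on design-based weights is familiar from debiased least squares \cite{ZZ}. The closest precursor of our treatment of the loss is Wang \cite[Lemma 3]{Wang}, who combines Hoeffding's inequality with a net of sparse vectors. Grid arguments for non-smooth scores are classical in robust regression \cite{Bickel,Welsh}. The deterministic lasso argument follows \cite{BRT,BCCH}, and the entrywise comparison of Gram matrices follows \cite{vdGB}. The sample of size $n^2$ is Devroye's idea \cite{Devroye}; see also \cite{Massart}. Other variance-sensitive uniform bounds with elementary proofs appear in \cite{BL}, \cite{Portier} and \cite[Lemma 21]{LHJ}.

We write $\En$ for the average over $i=1,\dots,n$ and drop the index $i$ inside it, so that $\En(x_jv)=n^{-1}\sum_ix_{ij}v_i$. For $t\in\RR^n$ let $\nn{t}=\{\En(t^2)\}^{1/2}$. The symbols $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_\infty$ and $\|\cdot\|_{Q,2}$ stand for the Euclidean, $\ell_1$, maximum and $L^2(Q)$ norms, and $P$ is the law of one observation. For a vector $\delta$, $\|\delta\|_0$ is the size of its support and $\delta_T$ is its restriction to the index set $T$. The standard normal distribution function is $\Phi$. The model may change with $n$. We write $a\lesssim b$ if $a\le Cb$ for all large $n$, where $C$ depends only on the fixed constants in the conditions and penalties. For a class $\F$ with envelope $F$, $\ent(\varepsilon,\F)$ is the supremum, over finitely supported probability measures $Q$, of the logarithm of the least number of $L^2(Q)$ balls of radius $\varepsilon\|F\|_{Q,2}$ that cover $\F$.

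\section{Methods, Conditions, and Results for Median Regression}\label{sec:lad}

\subsection{The methods}
We recall the procedures of \cite{BCK}. Put $\tilde x_i=(d_i,x_i^\T)^\T$, $\eta_0=(\alpha_0,\beta_0^\T)^\T$ and $\Lambda=\log(p\vee n)$. The penalized estimators are
\begin{align}
\hat\eta=(\hat\alpha,\hat\beta^\T)^\T&\in\arg\min_\eta\ \En(|y-\tilde x^\T\eta|)+\frac{\lambda_1}{n}\|\Psi\eta\|_1,\label{lad}\\
\hat\theta&\in\arg\min_\theta\ \En\{(d-x^\T\theta)^2\}+\frac{\lambda_2}{n}\sum_{j=1}^p\hat\gamma_j|\theta_j|,\label{lasso}
\end{align}
where $\Psi$ is diagonal with entries $\nn{\tilde x_j}$. The refitted estimators $\tilde\eta=(\tilde\alpha,\tilde\beta^\T)^\T$ and $\tilde\theta$ minimize the same losses without penalty, subject to $\supp(\beta)\subset\supp(\hat\beta)$ and $\supp(\theta)\subset\supp(\hat\theta)$ respectively. Both $\hat\theta$ and $\tilde\theta$ are computed from the design alone.

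In (\ref{lasso}), $\lambda_2=2cn^{1/2}\Phi^{-1}\{1-\gamma/(2p)\}$ with a constant $c>1$ and $1/n\le\gamma\le1/\log n$. The initial loadings are $\hat\gamma_j=\nn{x_j(d-\bar d)}$, where $\bar d=\En(d)$. They may be updated any number of times to $\hat\gamma_j=\nn{x_j\hat v}$, where $\hat v$ is the current lasso or post-lasso residual.

In (\ref{lad}) we allow any, possibly random, level with $0\le\lambda_1\lesssim(n\Lambda)^{1/2}$. This includes the pivotal rule of \cite{BC,BCK}. That rule takes $\lambda_1/n$ to be a constant times the $(1-\gamma)$-quantile of $\|\Psi^{-1}\En(\xi\tilde x)\|_\infty$ given the design, the $\xi_i$ being independent random signs. By Hoeffding's inequality the quantile is at most $[2\log\{2(p+1)/\gamma\}/n]^{1/2}$.

\begin{algo}
Use the refitted estimators: $\bar\beta=\tilde\beta$ and $\hat v_i=d_i-x_i^\T\tilde\theta$.
\end{algo}
\begin{algo}
Use the penalized estimators: $\bar\beta=\hat\beta$ and $\hat v_i=d_i-x_i^\T\hat\theta$.
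\end{algo}

Both algorithms end by computing
\[
\check\alpha\in\arg\min_{\alpha\in\hat\A}L_n(\alpha),\qquad L_n(\alpha)=\frac{4|\En\{\varphi(y-d\alpha-x^\T\bar\beta)\hat v\}|^2}{\En(\hat v^2)},
\]
over $\hat\A=[\hat\alpha\pm10/(\nn{d}\log n)]$. Comment \ref{rem:range} covers other search intervals.

\subsection{Regularity conditions}
Fix positive constants $c_1,C_1$ and a sequence $\ell_n\uparrow\infty$.

\begin{condition}\label{cond:lad}
(i) The observations are independent copies of a vector that satisfies (\ref{model}), with $\epsilon$ independent of $(d,x)$.
(ii) Almost surely $E(v^2\mid x)\ge c_1$, and $E(d^4)+E(v^6)+\max_jE(x_j^2d^2)\le C_1$.
(iii) $\|\beta_0\|_0\vee\|\theta_0\|_0\le s$, where $s\ge1$.
(iv) The distribution function $F_\epsilon$ of $\epsilon$ has a continuously differentiable density $f_\epsilon$, with $F_\epsilon(0)=1/2$, $f_\epsilon(0)\ge c_1$ and $f_\epsilon\vee|f_\epsilon'|\le C_1$.
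(v) Almost surely $\|x\|_\infty\le K$, where $K=K_n\ge1$ and $(K^4+K^2s^2+s^3)\Lambda^3=o(n)$.
(vi) $c_1\|\delta\|^2\le E\{(\tilde x^\T\delta)^2\}\le C_1\|\delta\|^2$ whenever $\|\delta\|_0\le\ell_ns$.
\end{condition}

This is implied by Condition 1 of \cite{BCK}. That condition also bounds $E(|v|^3\mid x)$ and $E(|x_jv|^3)$, and it requires an almost sure bound $M_n\ge1\vee|x^\T\theta_0|$ with $(M_n^4s^2+M_n^2s^3)\Lambda^3=o(n)$. We do not need these assumptions.

\subsection{Results}
The following statement contains Theorem 1 of \cite{BCK}. It is proved in Appendices \ref{app:aux} and \ref{app:lad}.

\begin{theorem}\label{thm:lad}
Assume Condition \ref{cond:lad}, and assume that $\|\hat\beta\|_0\le C_1s$ with probability $1-o(1)$. Let $U_n=2\{E(v^2)\}^{-1/2}n^{1/2}\En\{\varphi(\epsilon)v\}$. For either algorithm,
\[
\sigma_n^{-1}n^{1/2}(\check\alpha-\alpha_0)=U_n+o_P(1),\qquad nL_n(\alpha_0)=U_n^2+o_P(1).
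\]
These two statistics converge in distribution to $N(0,1)$ and $\chi_1^2$ respectively.
\end{theorem}

The theorem holds along every sequence of models that meets its assumptions. The resulting confidence regions therefore have the uniform coverage stated in Corollary 1 of \cite{BCK}.

\begin{remark}
Appendix \ref{app:lad} uses just two facts about the instrument: it is a function of the design, and $\nn{\hat v-v}\lesssim(s\Lambda/n)^{1/2}$ with probability $1-o(1)$. Any estimator with these properties can replace the lasso, even if it is not sparse.
\end{remark}

\section{Z-problems with many target parameters}\label{sec:z}

Let $w_1,\dots,w_n$ be independent copies of a random vector $w$ with law $P\in\mathcal P_n$. For $j=1,\dots,p_1$ we are given a subvector $z_j$ of $w$, a compact interval $\A_j$ and a measurable score $\psi_j(w,\alpha,t)$, where $t\in\RR^M$ and $M$ is fixed. The target $\alpha_j\in\A_j$ and the $\RR^M$-valued nuisance function $h_j$ satisfy
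\[
E\{\psi_j^0(w)\}=0,\qquad\psi_j^0(w)=\psi_j\{w,\alpha_j,h_j(z_j)\}.
\]
Let $a_n=\max(p_1,p,n,\mathrm e)$ and $b_n=\{\log(\mathrm ep_1)\}^{1/2}$. Given an estimator $\hat h_j$ and a possibly random interval $\hat\A_j$, put $S_j(\alpha)=\En[\psi_j\{w,\alpha,\hat h_j(z_j)\}]$. The estimators $\hat\alpha_j\in\hat\A_j$ are required to satisfy
\begin{equation}\label{zest}
|S_j(\hat\alpha_j)|\le\inf_{\alpha\in\hat\A_j}|S_j(\alpha)|+o(n^{-1/2}b_n^{-1})
\end{equation}
uniformly in $j$. Write $m_j(\alpha,t)=E\{\psi_j(w,\alpha,t)\mid z_j\}$ and $\bar m_j(\alpha)=E[\psi_j\{w,\alpha,h_j(z_j)\}]$, and let $\Gamma_j=\bar m_j'(\alpha_j)$.

The next two conditions are imposed for all $n\ge n_0$, $P\in\mathcal P_n$ and $j$, with fixed positive constants $n_0,\varsigma,c_1,C_1$ and fixed positive sequences $\delta_n\downarrow0$ and $\rho_n\downarrow0$. In them, $\mathcal T_j(z_j)\subset\RR^M$ is a cube centered at $h_j(z_j)$, and $\HH_j$ is a non-random class of functions $\tilde h$ with $\tilde h(z_j)\in\mathcal T_j(z_j)$.

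\begin{condition}\label{cond:score}
(i) With probability at least $1-\delta_n$, $[\alpha_j\pm c_1n^{-1/2}\log^2a_n]\subset\hat\A_j\subset\A_j$ for all $j$.
(ii) Almost surely $m_j$ is twice continuously differentiable. Each first partial derivative satisfies $E[\sup_{\alpha\in\A_j}|\partial m_j\{\alpha,h_j(z_j)\}|^2]\le C_1$. There are constants $L_{1n},L_{2n}\ge1$ such that, on $\A_j\times\mathcal T_j(z_j)$, the second partial derivatives are bounded in absolute value by $L_{1n}$ and
\[
E[\{\psi_j(w,\alpha,t)-\psi_j(w,\alpha',t')\}^2\mid z_j]\le L_{2n}(|\alpha-\alpha'|^\varsigma+\|t-t'\|^\varsigma).
\]
(iii) $E[\partial_tm_j\{\alpha_j,h_j(z_j)\}^\T\{\tilde h(z_j)-h_j(z_j)\}]=0$ for $\tilde h\in\HH_j$.
(iv) $|\Gamma_j|\ge c_1$, and $2|\bar m_j(\alpha)|\ge|\Gamma_j(\alpha-\alpha_j)|\wedge c_1$ on $\A_j$.
(v) $\|\psi_j^0\|_{P,2}^2\ge c_1$.
\end{condition}

\begin{condition}\label{cond:nuis}
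For some $s=s_n\ge1$ and $q\ge4$ the following hold.
(i) With probability at least $1-\delta_n$, $\hat h_j\in\HH_j$ for all $j$. For $\tilde h\in\HH_j$, each component of $\tilde h(z_j)-h_j(z_j)$ has second moment at most $C_1s(\log a_n)/n$.
(ii) The class $\F_j$ of functions $w\mapsto\psi_j\{w,\alpha,\tilde h(z_j)\}$, with $\alpha\in\A_j$ and $\tilde h\in\HH_j\cup\{h_j\}$, is pointwise measurable, and $\ent(\varepsilon,\F_j)\le C_1Ms\log(a_n/\varepsilon)$ for $0<\varepsilon\le1$.
(iii) The classes $\F_j$ have a common envelope $F$ with $E\{F^q(w)\}\le C_1$.
(iv) We have $\{s(\log a_n)/n\}^{1/2}\le\rho_n$ and
\[
\rho_n^{\varsigma/2}(L_{2n}s\log a_n)^{1/2}+n^{-1/2+1/q}s\log a_n+n^{1/2}L_{1n}\rho_n^2\le\delta_nb_n^{-1}.
\]
\end{condition}

These are Conditions 2 and 3 of \cite{BCK}, with orthogonality in the more general of the two forms given there. In \cite{BCK} the components of $\tilde h\in\HH_j$ are also $s$-sparse combinations of $p$ given functions, a structure that the proof does not use. Pointwise measurability means that every member of the class is the pointwise limit of a sequence from a fixed countable subclass. The following result is Theorem 2 of \cite{BCK}. It is proved in Appendix \ref{app:z}.

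\begin{theorem}\label{thm:z}
Assume Conditions \ref{cond:score} and \ref{cond:nuis}, and let $\sigma_j=\|\psi_j^0\|_{P,2}/|\Gamma_j|$ and $\phi_j=-\psi_j^0/(\sigma_j\Gamma_j)$. Then, with probability $1-o(1)$ and uniformly in $P\in\mathcal P_n$,
\[
\max_{j=1,\dots,p_1}\big|n^{1/2}\sigma_j^{-1}(\hat\alpha_j-\alpha_j)-n^{1/2}\En\{\phi_j(w)\}\big|=o(b_n^{-1}).
\]
\end{theorem}

\appendix

\section{Proof of Theorem \ref{thm:z}}\label{app:z}

\subsection{Two classical inequalities}
Both theorems rest on the following bounds. Let $X_1,\dots,X_n$ be independent, let $\bar X=n^{-1}\sum_i\{X_i-E(X_i)\}$, and let $u>0$. If $|X_i|\le|t_i|$ for a fixed $t\in\RR^n$, then Hoeffding's inequality \cite[Theorem 2]{Hoeffding} gives
\begin{equation}\label{hoeffding}
\Pr\{|\bar X|>\nn{t}(2u/n)^{1/2}\}\le2\mathrm e^{-u}.
\end{equation}
If $|X_i|\le b$ and $n^{-1}\sum_iE(X_i^2)\le\sigma^2$, then Bernstein's inequality \cite[Theorem 2.10]{BLM} gives
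\begin{equation}\label{bernstein}
\Pr\{|\bar X|>\sigma(2u/n)^{1/2}+bu/n\}\le2\mathrm e^{-u}.
\end{equation}
The bound (\ref{bernstein}) also holds for draws without replacement from a finite population. Indeed, it follows from a bound on the moment generating function of the sum, and that function is no larger without replacement than with replacement \cite[Theorem 4]{Hoeffding}.

\subsection{A uniform Bernstein inequality}

\begin{lemma}\label{lem:unif}
Let $\G$ be a pointwise measurable class of functions with $|g|\le b$, and let $H\ge1$. Suppose that for any $n^2$ points there is a net of at most $\mathrm e^H$ members of $\G$ such that each $g\in\G$ is within $b/n$ of one member at all these points. Then, with probability at least $1-4\mathrm e^{-H}$,
\begin{equation}\label{unif}
|\En(g)-E(g)|\le4\|g\|_{P,2}(H/n)^{1/2}+15bH/n\qquad(g\in\G).
\end{equation}
\end{lemma}

\begin{proof}
By dominated convergence it is enough to treat a countable subclass. Extend the sample to $n^2$ independent observations, and let $Q$ be their empirical measure. Given $Q$, the first $n$ observations are drawn from it without replacement. Apply (\ref{bernstein}) with $u=2H$ to each member of the net. Passing from a member to a nearby $g$ costs at most $2b/n+2(b/n)(H/n)^{1/2}\le4bH/n$. Hence, with probability at least $1-2\mathrm e^{-H}$,
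\begin{equation}\label{unifQ}
|\En(g)-Q(g)|\le2\|g\|_{Q,2}(H/n)^{1/2}+6bH/n\quad\text{for all }g.
\end{equation}

Now fix a sample $w_1,\dots,w_n$ for which (\ref{unif}) fails, and a function $g$ that violates it. Averaging over the remaining observations, $\{Q(g)-E(g)\}^2$ has mean at most $(2b/n)^2+b^2/n^2$, and $Q(g^2)$ has mean at most $\|g\|_{P,2}^2+b^2/n$. By Markov's inequality, with conditional probability at least $1/2$,
\[
|Q(g)-E(g)|\le5b/n,\qquad\|g\|_{Q,2}\le2\|g\|_{P,2}+2bn^{-1/2}.
\]
In that case (\ref{unifQ}) fails, since otherwise $g$ would satisfy (\ref{unif}). So the failure probability of (\ref{unif}) is at most twice that of (\ref{unifQ}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:z}}
Put $r=\{s(\log a_n)/n\}^{1/2}$, $\tau=n^{-1/2}b_n^{-1}\le r$ and $B=n^{1/q}\delta_n^{-1/2}$. By Condition \ref{cond:nuis} (iv), $r\to0$ and
\begin{equation}\label{growthz}
L_{2n}^{1/2}r^{1+\varsigma/2}+Br^2+L_{1n}r^2=o(\tau).
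\end{equation}
All bounds below hold on an event of probability $1-o(1)$ and are uniform in $j$ and $P$.

\textit{Step} 1. We bound the random terms. Since $nC_1B^{-q}\to0$, we may assume that $F(w_i)\le B$ for all $i$. Multiplying a member of $\F_j$ by $1(F\le B)$ then leaves its sample mean unchanged, and it changes its expectation by at most $C_1B^{1-q}\lesssim B/n$. Let $Z_j=\En(\psi_j^0)$. Applying (\ref{bernstein}) to $\psi_j^01(F\le B)$ with $u=2\log a_n$, and using (\ref{growthz}), we get
\begin{equation}\label{Zj}
|Z_j|\lesssim\{(\log a_n)/n\}^{1/2}.
\end{equation}

Let $\G=\{(f-\psi_j^0)1(F\le B):f\in\F_j,\ j\le p_1\}$. Given $n^2$ points, let $Q$ be uniform on those at which $F\le B$; all of $\G$ vanishes at the others. Condition \ref{cond:nuis} (ii) with $\varepsilon=n^{-2}$ gives a cover of $\F_j$ by $L^2(Q)$ balls of radius $2Bn^{-2}$ with centers in $\F_j$. On the support of $Q$ the maximum norm is at most $n$ times the $L^2(Q)$ norm. So Lemma \ref{lem:unif} applies with $b=2B$ and $H=(1+3C_1M)s\log a_n$, and yields
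\begin{equation}\label{increment}
|\En(f)-Z_j-E(f)|\lesssim r\|f-\psi_j^0\|_{P,2}+Br^2\qquad(f\in\F_j).
\end{equation}

\textit{Step} 2. We claim that, for $\alpha\in\A_j$ and any fixed $C$,
\begin{align}
S_j(\alpha)&=\bar m_j(\alpha)+O(r),\label{global}\\
S_j(\alpha)&=Z_j+\Gamma_j(\alpha-\alpha_j)+o(\tau)\quad\text{if }|\alpha-\alpha_j|\le Cr.\label{local}
\end{align}
Let $f=\psi_j\{\cdot,\alpha,\tilde h(z_j)\}$ with $\tilde h\in\HH_j$. Expanding $m_j$ in $t$ about $h_j(z_j)$ and using the Cauchy--Schwarz inequality gives $|E(f)-\bar m_j(\alpha)|\lesssim r+L_{1n}r^2$. Since $\|f-\psi_j^0\|_{P,2}\lesssim1$, (\ref{global}) follows from (\ref{growthz})--(\ref{increment}) on taking $\tilde h=\hat h_j$.

For $|\alpha-\alpha_j|\le Cr$, expand instead about $\{\alpha_j,h_j(z_j)\}$. The term linear in $t$ has mean zero by Condition \ref{cond:score} (iii), and $\partial_\alpha m_j$ has mean $\Gamma_j$ by dominated convergence. Thus $E(f)=\Gamma_j(\alpha-\alpha_j)+O(L_{1n}r^2)$. Next, $\varsigma\le2$, because $|\bar m_j(\alpha)|^2\le L_{2n}|\alpha-\alpha_j|^\varsigma$ and $\Gamma_j\ne0$. Jensen's inequality therefore gives $\|f-\psi_j^0\|_{P,2}^2\lesssim L_{2n}r^\varsigma$. Now (\ref{local}) follows from (\ref{growthz}) and (\ref{increment}).

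\textit{Step} 3. By (\ref{Zj}), the point $\alpha_j-Z_j/\Gamma_j$ lies in $\hat\A_j$ and within $O(r)$ of $\alpha_j$. At this point $S_j=o(\tau)$ by (\ref{local}), so $S_j(\hat\alpha_j)=o(\tau)$ by (\ref{zest}). Then (\ref{global}) and Condition \ref{cond:score} (iv) give $|\hat\alpha_j-\alpha_j|\lesssim r$, and (\ref{local}) gives $Z_j+\Gamma_j(\hat\alpha_j-\alpha_j)=o(\tau)$. It remains to multiply by $n^{1/2}/(\sigma_j\Gamma_j)$ and to note that $|\sigma_j\Gamma_j|\ge c_1^{1/2}$. \qed

\section{Auxiliary Results for Lasso and Median Regression}\label{app:aux}

We return to the notation of Section \ref{sec:lad} and assume the hypotheses of Theorem \ref{thm:lad}. From Appendix \ref{app:z} we use only (\ref{hoeffding}) and (\ref{bernstein}). Put
\[
r=(s\Lambda/n)^{1/2},\quad B=(n\Lambda)^{1/4},\quad\mu=\{2\log(2p/\gamma)/n\}^{1/2},\quad\tau_j=\|x_jv\|_{P,2}.
\]
Then $\mu s^{1/2}\lesssim r$ and $1/n\lesssim r^2$, and Condition \ref{cond:lad} (v) gives
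\begin{equation}\label{growth}
r=o(n^{-1/3}),\qquad(B+Ks^{1/2})r=o(1),\qquad K=o(B).
\end{equation}
Because $E(v\mid x)=0$, we have $\tau_j\le\|x_j(d-a)\|_{P,2}$ for every constant $a$. Together with Condition \ref{cond:lad} (ii) and (vi), this shows that $c_1\le\tau_j\le\|x_j\{d-E(d)\}\|_{P,2}\lesssim1$.

\subsection{The design}

\begin{lemma}\label{lem:design}
There are integers $m=m_n$ with $m/s\to\infty$ such that the following hold with probability $1-o(1)$, uniformly in $j$:
\begin{enumerate}
\item[(a)] $\|d\|_\infty\vee\|v\|_\infty\le B$;
\item[(b)] $\|\delta\|\lesssim\nn{\tilde x^\T\delta}\lesssim\|\delta\|$ whenever $\|\delta\|_0\le m$;
\item[(c)] $\nn{x_jv}=\tau_j+o(1)$ and $\tau_j-o(1)\le\nn{x_j(d-\bar d)}\lesssim1$;
\item[(d)] $|\En(x_jv)|\le\{1+o(1)\}\tau_j\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi=1(|d|\vee|v|\le B)$. The fourth moments give $\Pr(\chi=0)\lesssim1/(n\Lambda)$, which proves (a). Let $Z$ be a function of $(d,x)$ with $|Z\chi|\le b$. Apply (\ref{bernstein}) to $Z\chi$ and the Cauchy--Schwarz inequality to $E\{Z(1-\chi)\}$. On the event (a), outside a set of probability $2\mathrm e^{-u}$,
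\begin{equation}\label{trunc}
|\En(Z)-E(Z)|\le\|Z\|_{P,2}\{(2u/n)^{1/2}+C(n\Lambda)^{-1/2}\}+bu/n.
\end{equation}
Each remaining claim follows from (\ref{trunc}) and a union bound.

For (b), take $Z=\tilde x_j\tilde x_k$, $u=3\Lambda$ and $b=B^2$; here $\|Z\|_{P,2}\lesssim K$. The entries of the empirical and population Gram matrices then differ by at most $\nu=CK(\Lambda^3/n)^{1/2}=o(1/s)$. If $\|\delta\|_0\le m$, the two quadratic forms differ by at most $\nu\|\delta\|_1^2\le\nu m\|\delta\|^2$. Choose $m\le\ell_ns$ with $m/s\to\infty$ and $\nu m\to0$.

For (c), take $Z=x_j^2v^2$ and $Z=x_j^2\{d-E(d)\}^2$, with $u=3\Lambda$, $b\lesssim K^2B^2$ and $\|Z\|_{P,2}\lesssim K^2$. The bound is $O\{K^2(\Lambda^3/n)^{1/2}\}=o(1)$. Replacing $E(d)$ by $\bar d$ changes the empirical norm by at most $K|\bar d-E(d)|=o_P(1)$.

For (d), take $Z=x_jv$, $u=\log(2p/\gamma)\le3\Lambda$ and $b=KB$. The total failure probability is $\gamma=o(1)$, and $bu/n\lesssim\mu(K^4\Lambda^3/n)^{1/4}=o(\mu)$.
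\end{proof}

\subsection{Lasso and post-lasso}

\begin{lemma}\label{lem:lasso}
On the event of Lemma \ref{lem:design}, both algorithms satisfy $\nn{\hat v-v}\lesssim r$.
\end{lemma}

\begin{proof}
Fix $c'\in(1/c,1)$ and a large constant $C'$, and suppose that
\begin{equation}\label{loadings}
c'\tau_j\le\hat\gamma_j\le C'\qquad(j=1,\dots,p).
\end{equation}
The initial loadings satisfy this by Lemma \ref{lem:design} (c). Let $\mu_j=\lambda_2\hat\gamma_j/(2n)$. Since $\Phi^{-1}(1-\mathrm e^{-u})\sim(2u)^{1/2}$ as $u\to\infty$, we have $\mu_j=\{c+o(1)\}\hat\gamma_j\mu$. Thus $\mu\lesssim\mu_j\lesssim\mu$, and by Lemma \ref{lem:design} (d), $|\En(x_jv)|\le\kappa\mu_j$ for a constant $\kappa<1$.

Put $\delta=\hat\theta-\theta_0$, $G=\En(xx^\T)$, $T=\supp(\theta_0)$ and $\hat T=\supp(\hat\theta)$. The optimality conditions for (\ref{lasso}) are
\begin{equation}\label{kkt}
\En\{x_j(d-x^\T\hat\theta)\}=\En(x_jv)-(G\delta)_j=\mu_j\zeta_j,\qquad|\zeta_j|\le1,\quad\zeta_j=\sign(\hat\theta_j)\text{ on }\hat T.
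\end{equation}
Hence $\delta_j(G\delta)_j$ is at most $2\mu_j|\delta_j|$ on $T$ and at most $-(1-\kappa)\mu_j|\delta_j|$ off $T$. Summing over $j$,
\begin{equation}\label{cone}
\nn{x^\T\delta}^2+\mu\|\delta\|_1\lesssim\mu s^{1/2}\|\delta_T\|.
\end{equation}
Split $\delta$ into blocks $\delta^1,\delta^2,\dots$ of $m$ coordinates each, in decreasing order of magnitude. Then $\|\delta_T\|\le\|\delta^1\|$ and $\|\delta^{l+1}\|\le m^{-1/2}\|\delta^l\|_1$. By Lemma \ref{lem:design} (b) and (\ref{cone}),
\[
\|\delta_T\|\lesssim\nn{x^\T\delta^1}\lesssim\nn{x^\T\delta}+m^{-1/2}\|\delta\|_1\lesssim\nn{x^\T\delta}+(s/m)^{1/2}\|\delta_T\|.
\]
As $s/m\to0$, we get $\|\delta_T\|\lesssim\nn{x^\T\delta}$. Then (\ref{cone}) gives $\nn{x^\T\delta}\lesssim\mu s^{1/2}\lesssim r$, which is the claim for the lasso.

For the refit, choose $k=|\hat T|\wedge m$ indices in $\hat T$. Let $\xi_j=\sign\{(G\delta)_j\}$ at these indices and $\xi_j=0$ elsewhere. By (\ref{kkt}), $|(G\delta)_j|\ge(1-\kappa)\mu_j$ on $\hat T$, so
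\[
k\mu\lesssim\xi^\T G\delta\le\nn{x^\T\xi}\nn{x^\T\delta}\lesssim k^{1/2}\mu s^{1/2}.
\]
Thus $k\lesssim s$, and since $m/s\to\infty$, also $|\hat T|\lesssim s$. The vector $\delta'=\tilde\theta-\hat\theta$ is supported on $\hat T$. By the normal equations for $\tilde\theta$, (\ref{kkt}) and Lemma \ref{lem:design} (b),
\[
\nn{x^\T\delta'}^2=\En\{(x^\T\delta')(d-x^\T\hat\theta)\}\lesssim\mu\|\delta'\|_1\lesssim r\nn{x^\T\delta'}.
\]
This proves the claim for the post-lasso.

Finally, either residual satisfies $|\nn{x_j\hat v}-\nn{x_jv}|\lesssim Kr=o(1)$. The updated loadings therefore satisfy (\ref{loadings}) with the same constants, and induction covers any number of updates.
\end{proof}

\subsection{One net for the loss and the score}
Let $k=\lfloor(C_1+1)s\rfloor+1$, and let $V\subset\RR^n$ be the set of vectors $(\tilde x_i^\T\delta)_{i=1}^n$ with $\|\delta\|_0\le k$. For $t\in\RR^n$ define
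\[
D(t)=\En(|\epsilon-t|-|\epsilon|),\qquad R(t)=\En[\hat v\{1(\epsilon\le t)-1(\epsilon\le0)\}].
\]
Let $\bar D(t)$ and $\bar R(t)$ be their expectations given the design, with $t$ held fixed.

\begin{lemma}\label{lem:net}
With probability $1-O(1/n)$, all $t\in V$ with $\nn{t}\le n$ satisfy
\begin{align}
|D(t)-\bar D(t)|&\lesssim r\nn{t}+r^2,\label{netD}\\
|R(t)-\bar R(t)|&\lesssim r\{\En(\hat v^2|t|)\}^{1/2}+r^2\|\hat v\|_\infty.\label{netR}
\end{align}
\end{lemma}

\begin{proof}
Condition on the design. This fixes $V$ and $\hat v$ and leaves the law of the errors unchanged. By treating the positive and negative parts of $\hat v$ separately, we may assume that $\hat v\ge0$.

The set $V$ is a union of at most $(p+1)^k$ subspaces of dimension at most $k$. By comparing volumes, $\{t\in V:\nn{t}\le n\}$ has an $n^{-3/2}$-net in $\nn{\cdot}$ with $N\le\{3(p+1)n^{5/2}\}^k$ points. Each $t$ in this set is within $1/n$ of some net point $t^0$ in every coordinate. Let $t^\pm_i=t^0_i\pm1/n$ and $u=\log(nN)$, so that $u/n\lesssim r^2$.

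The $i$th summand of $D(t)$ is bounded by $|t_i|$. That of $R(t)$ is bounded by $\|\hat v\|_\infty$ and has second moment at most $C_1\hat v_i^2|t_i|$. So by (\ref{hoeffding}) and (\ref{bernstein}), with probability at least $1-6/n$, (\ref{netD}) holds at every $t^0$ and (\ref{netR}) holds at every $t^\pm$.

Moving from $t^0$ to $t$ changes each of $D$, $\bar D$ and $\nn{\cdot}$ by at most $1/n\lesssim r^2$, which proves (\ref{netD}). Both $R$ and $\bar R$ are non-decreasing in each coordinate, so
\[
|R(t)-\bar R(t)|\le\max_\pm|R(t^\pm)-\bar R(t^\pm)|+\bar R(t^+)-\bar R(t^-).
\]
Here $\bar R(t^+)-\bar R(t^-)\le2C_1\|\hat v\|_\infty/n$ and $\En(\hat v^2|t^\pm|)\le\En(\hat v^2|t|)+2\|\hat v\|_\infty^2/n$. This proves (\ref{netR}).
\end{proof}

\subsection{Penalized and refitted median regression}

\begin{lemma}\label{lem:lad}
With probability $1-o(1)$, $\|\hat\eta-\eta_0\|\vee\|\tilde\eta-\eta_0\|\lesssim r$.
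\end{lemma}

\begin{proof}
Work on the events of Lemmas \ref{lem:design} and \ref{lem:net} and on $\{\|\hat\beta\|_0\le C_1s\}$. The vectors with entries $\hat t_i=\tilde x_i^\T(\hat\eta-\eta_0)$ and $\tilde t_i=\tilde x_i^\T(\tilde\eta-\eta_0)$ lie in $V$. By the optimality of $\tilde\eta$ and $\hat\eta$, and by Lemma \ref{lem:design} (b), there is a constant $C_2$ such that
\begin{equation}\label{basic}
D(\tilde t)\le D(\hat t)\le(\lambda_1/n)\|\Psi(\hat\eta-\eta_0)\|_1\le C_2r\nn{\hat t}.
\end{equation}

Fix $A\ge1$, and let $t\in V$ have $\nn{t}=Ar$. By Lemma \ref{lem:design} (a), (b) and (\ref{growth}), $\|t\|_\infty\lesssim(B+Ks^{1/2})Ar=o(1)$. The function $a\mapsto E(|\epsilon-a|-|\epsilon|)$ and its derivative $2F_\epsilon(a)-1$ vanish at zero, and its second derivative is at least $c_1$ for $|a|\le c_1/(2C_1)$. Hence $\bar D(t)\ge c_1\nn{t}^2/2$ for large $n$. By (\ref{netD}), $D(t)\ge(c_1A/2-C)r\nn{t}$, where $C$ does not depend on $A$.

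Choose $A$ so that $c_1A/2-C>C_2$. Since $D$ is convex, $D(0)=0$ and $V$ is a cone,
\[
D(t)>C_2r\nn{t}\quad\text{for all }t\in V\text{ with }\nn{t}\ge Ar.
\]
Comparison with (\ref{basic}) gives $\nn{\hat t}<Ar$. Then $D(\tilde t)\le C_2Ar^2$, which forces $\nn{\tilde t}<Ar$ as well. Lemma \ref{lem:design} (b) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:lad}}\label{app:lad}

The argument is the same for both algorithms. Let $e_i=x_i^\T(\bar\beta-\beta_0)$. By Lemmas \ref{lem:design}, \ref{lem:lasso} and \ref{lem:lad}, with probability $1-o(1)$,
\begin{equation}\label{rates}
\nn{\hat v-v}+\nn{e}+|\hat\alpha-\alpha_0|\lesssim r,\qquad\|\bar\beta-\beta_0\|_1\lesssim s^{1/2}r.
\end{equation}
The half-length of $\hat\A$ is of exact order $1/\log n$, and $r=o(1/\log n)$. So $\hat\A$ shrinks to $\alpha_0$, and with probability $1-o(1)$ it contains any given point of the form $\alpha_0+O_P(n^{-1/2})$. Put $Z=\En\{\varphi(\epsilon)v\}=O_P(n^{-1/2})$ and $J=f_\epsilon(0)E(v^2)$, and note that $c_1^2\le J\lesssim1$.

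\textit{Step} 1. We collect the properties of the instrument. By (\ref{rates}) and (\ref{growth}),
\[
\En\{(\hat v-v)^6\}\le n^2\nn{\hat v-v}^6\lesssim n^2r^6=o(1).
\]
Therefore $\En(\hat v^6)=O_P(1)$, so that $\|\hat v\|_\infty=O_P(n^{1/6})$ and $r^2\|\hat v\|_\infty=o_P(n^{-1/2})$. By (\ref{rates}) and Chebyshev's inequality, $\En(\hat v^2)$ and $\En(\hat vd)$ both equal $E(v^2)+o_P(1)$. Orthogonality enters through Lemma \ref{lem:design} (d), which gives
\[
|\En(\hat ve)|\le\nn{\hat v-v}\nn{e}+\|\En(xv)\|_\infty\|\bar\beta-\beta_0\|_1\lesssim r^2=o(n^{-1/2}).
\]
Given the design, $\En\{\varphi(\epsilon)(\hat v-v)\}$ has mean zero and variance $\nn{\hat v-v}^2/(4n)$. Hence $\En\{\varphi(\epsilon)\hat v\}=Z+o_P(n^{-1/2})$.

\textit{Step} 2. We linearize the score, uniformly over $\alpha=\alpha_0+a\in\hat\A$. The vector $t=ad+e$ lies in $V$ and has $\nn{t}\lesssim|a|+r$. The score equals
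\[
S(a)=\En\{\varphi(y-d\alpha-x^\T\bar\beta)\hat v\}=\En\{\varphi(\epsilon)\hat v\}-R(t).
\]
By the Cauchy--Schwarz inequality, $\En(\hat v^2|t|)\le\nn{\hat v^2}\nn{t}=O_P(|a|+r)$. Moreover, $r(|a|+r)^{1/2}\le r^{1/2}|a|+r^{3/2}$, and $r^{3/2}=o(n^{-1/2})$. So (\ref{netR}) and Step 1 give
\[
R(t)=\bar R(t)+o_P(n^{-1/2}+|a|).
\]
Next, $\bar R(t)=\En[\hat v\{F_\epsilon(t)-F_\epsilon(0)\}]$. By Taylor's theorem and the inequality $t_i^2\le3a^2d_i^2/2+3e_i^2$,
\begin{equation}\label{taylor}
|\bar R(t)-f_\epsilon(0)\En(\hat vt)|\le\tfrac34C_1a^2\En(|\hat v|d^2)+\tfrac32C_1\|\hat v\|_\infty\nn{e}^2=O_P(a^2)+o_P(n^{-1/2}).
\end{equation}
Step 1 also gives $f_\epsilon(0)\En(\hat vt)=Ja+o_P(n^{-1/2}+|a|)$. Since $\hat\A$ shrinks to $\alpha_0$, we conclude that
\begin{equation}\label{linear}
\sup_{\alpha_0+a\in\hat\A}\frac{|S(a)-Z+Ja|}{n^{-1/2}+|a|}=o_P(1).
\end{equation}

\textit{Step} 3. With probability $1-o(1)$ the point $\alpha_0+Z/J$ lies in $\hat\A$, and $S(Z/J)=o_P(n^{-1/2})$ by (\ref{linear}). Since $\check a=\check\alpha-\alpha_0$ minimizes $|S|$, also $S(\check a)=o_P(n^{-1/2})$. Using (\ref{linear}) again,
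\[
|J\check a-Z|=o_P(n^{-1/2}+|\check a|).
\]
It follows that $\check a=Z/J+o_P(n^{-1/2})$, that is, $\sigma_n^{-1}n^{1/2}\check a=U_n+o_P(1)$. Taking $a=0$ in (\ref{linear}) gives $nL_n(\alpha_0)=4nS^2(0)/\En(\hat v^2)=U_n^2+o_P(1)$.

The variables $2\varphi(\epsilon_i)v_i/\{E(v^2)\}^{1/2}$ are independent, with mean zero, variance one and bounded third absolute moments. By Lyapunov's theorem, $U_n\to N(0,1)$ in distribution. \qed

\begin{remark}\label{rem:range}
The search interval need not shrink. Suppose that with probability $1-o(1)$ it contains $[\alpha_0\pm\omega_nn^{-1/2}]$, where $\omega_n\to\infty$, and lies in $[\alpha_0\pm c_2]$, where the constant $c_2$ satisfies $c_2C_1E(|v|d^2)\le J$. This covers the range used in the proof in \cite{BCK}. Apart from the term in $a^2$ in (\ref{taylor}), Step 2 needs only that $a$ is bounded. Since $|v|d^2$ has a bounded moment of order $3/2$, the law of large numbers and (\ref{rates}) give $\En(|\hat v|d^2)=E(|v|d^2)+o_P(1)$. The term in $a^2$ is therefore at most $\{3J/4+o_P(1)\}|a|$. Step 3 then yields $\check a=O_P(n^{-1/2})$, so this term is negligible at $\check a$ and the conclusion is unchanged.
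\end{remark}

\end{document}
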